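\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

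\title{A Criterion for Global $\Sigma^1_n$-Uniformization under $\BPFA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $\BPFA$ and $\omega_1=\omega_1^L$ imply the $\Sigma^1_n$-uniformization property for all $n\ge 2$. A set-generic extension of $L$ satisfying $\BPFA$ has this pattern if and only if $\omega_1=\omega_1^{L[a]}$ for some $\Delta^1_3$ real $a$. Martin's Axiom does not suffice for the implication.
\end{abstract}

\section{Introduction}

A function $f$ uniformizes a relation $A$ between reals if it picks one point from each nonempty vertical section of $A$ and is undefined elsewhere. One would like $f$ to be no more complicated than $A$.

\begin{definition}[Uniformization property]
A pointclass $\Gamma$ has the uniformization property if each relation in $\Gamma$ is uniformized by a function with graph in $\Gamma$. \emph{Global $\Sigma$-uniformization} says that the lightface class $\Sigma^1_n$ has this property for all $n\ge2$. Its \emph{boldface} version says the same of the classes $\bSigma^1_n$.
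\end{definition}

Kondo's theorem settles the case $n=2$ in $\ZFC$. Addison \cite{Addison} obtained global $\Sigma$-uniformization in $L$ by choosing least witnesses in the canonical wellorder. His computation uses that the initial segments of this wellorder are countable and can be listed definably, so it is tied to $\CH$.

Strong axioms lead to the opposite answer at the third level. Under projective determinacy $\Pi^1_3$ has the uniformization property and $\Sigma^1_3$ does not (see \cite{Mos}), and projective determinacy follows from $\PFA$ (see \cite{Steel}).

The bounded proper forcing axiom $\BPFA$ of Goldstern and Shelah \cite{GS} contradicts $\CH$, but it can be forced over $L$ from a reflecting cardinal. Caicedo and Veli\v{c}kovi\'c \cite{CV} derived from it a wellorder of $P(\omega_1)$ which is $\Delta_1$ in a parameter. Caicedo and Friedman \cite{CF} turned this into a $\Sigma^1_3$ wellorder of the reals when $\omega_1=\omega_1^L$. Hoffelner \cite{Ho1} showed that $\BPFA$ and $\omega_1=\omega_1^{L[a]}$ imply $\Sigma^1_3(a)$-uniformization. For the higher levels he gave a consistency result \cite{Ho2}: from a reflecting cardinal, a specially designed coding iteration over $L$ produces a model of $\BPFA$ with global $\Sigma$-uniformization. Later forcing constructions combine global $\Sigma$-uniformization with a large continuum \cite{Ho3} and with $\MA+2^{\aleph_0}=\aleph_3$ \cite{Ho4}, and treat extensions of the inner models $M_n$ \cite{HM}.

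Our first result replaces the consistency theorem of \cite{Ho2} by an implication, and extends \cite{Ho1} from the third level to all levels.

\begin{theorem}\label{thm:A}
Assume $\BPFA$ and let $a$ be a real with $\omega_1^{L[a]}=\omega_1$. Then $\Sigma^1_n(a)$ has the uniformization property and the scale property for every $n\ge 2$. In particular, $\BPFA+\omega_1=\omega_1^L$ implies global $\Sigma$-uniformization.
\end{theorem}

So the original Goldstern--Shelah model over $L$ already has global $\Sigma$-uniformization. The same goes for any stronger axiom forced over $L$ without collapsing $\omega_1$.

The second result is a converse. With $p=\emptyset$ it determines exactly which set-generic extensions of $L$ satisfy the conclusion of the main theorem of \cite{Ho2}.

\begin{theorem}\label{thm:B}
Assume $\BPFA$, and let $p$ be a real such that every real lies in a set-generic extension of $L[p]$.
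\begin{itemize}
\item[(A)] The following are equivalent:
\begin{enumerate}
\item $\Sigma^1_n(p)$ has the uniformization property for all $n\ge2$;
\item $\Sigma^1_3(p)$ has the uniformization property;
\item $\omega_1^{L[a]}=\omega_1$ for some $\Delta^1_3(p)$ real $a$.
\end{enumerate}
\item[(B)] The following are equivalent:
\begin{enumerate}
\item boldface global $\Sigma$-uniformization holds;
\item $\bSigma^1_3$ has the uniformization property;
\item $\omega_1^{L[a]}=\omega_1$ for some real $a$;
\item the reals have a $\bSigma^1_3$ wellorder;
\item some $\bSigma^1_3$ set is not Lebesgue measurable.
\end{enumerate}
\end{itemize}
\end{theorem}

The third result shows that Martin's Axiom cannot take the place of $\BPFA$ in Theorem \ref{thm:A}.

\begin{theorem}\label{thm:C}
Every model of $\BPFA+\omega_1=\omega_1^L$ has a ccc extension satisfying $\MA+2^{\aleph_0}=\aleph_2$ in which some nonempty $\Pi^1_3$ set has no element definable in second order arithmetic. In this extension lightface $\Sigma^1_n$-uniformization fails for every $n\ge4$.
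\end{theorem}

We also find the exact consistency strength of $\BPFA$ together with the failure of boldface global $\Sigma$-uniformization (Corollary \ref{cor:strength}). The genericity assumption in Theorem \ref{thm:B} cannot simply be dropped (Proposition \ref{prop:sharps}). We do not know whether it can be weakened to the nonexistence of $p^\#$.

The paper is arranged as follows. The rest of this section collects three known tools. Section 2 shows that, from some level on, the projective classes absorb quantifiers of length $\omega_1$. Section 3 analyses the initial segments of the Caicedo--Veli\v{c}kovi\'c wellorder, and Section 4 proves the theorems. None of the coding forcings of \cite{Ho2} is used.

Reals are subsets of $\omega$, identified with their characteristic functions, and $x\oplus y$ is the recursive join. $\WO$ is the set of codes for wellorders of $\omega$, and $|u|$ is the order type of $u\in\WO$. The theory $\ZFC^-$ omits Power Set and includes Collection and the wellordering principle. We write $o(M)$ for the ordinal height of $M$. We use $\BPFA$ in Bagaria's form \cite{Bag}: a $\Sigma_1$ statement with parameters in $H(\omega_2)$ is true if some proper forcing forces it. It implies $\MA_{\omega_1}$. Standard facts about forcing, absoluteness and covering can be found in \cite{Jech}.

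\subsection{Coding reals by triples of ordinals}

Fix a ladder system $\vec c$, that is, a cofinal set $c_\xi\subseteq\xi$ of order type $\omega$ for each countable limit ordinal $\xi$. A \emph{triple} is a sequence $t=(\beta,\gamma,\delta)$ of ordinals of cofinality $\omega_1$ with $\omega_1<\beta<\gamma<\delta<\omega_2$. A \emph{filtration} for $t$ is a continuous increasing sequence $(N_\xi\mid\xi<\omega_1)$ of countable sets with union $\delta$.

To countable sets $N\subseteq N'\subseteq\delta$, Caicedo and Veli\v{c}kovi\'c assign a value $s_t(N,N')\in 2^{<\omega}\cup\{\ast\}$. It records an oscillation pattern, read off from the transitive collapse of $N'$ with the help of $\vec c$. All we need about its definition is that it is absolute for transitive models of $\ZFC^-$ containing $\vec c,t,N,N'$. Put $s\res n=\ast$ if $s=\ast$ or if $s$ has length less than $n$.

\begin{definition}
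A filtration \emph{stabilizes} $t$ if for each limit $\xi<\omega_1$ and each $n<\omega$ the map $\eta\mapsto s_t(N_\eta,N_\xi)\res n$ is constant on a final segment of $\xi$. The triple $t$ \emph{codes} the real $x$ if it is stabilized by a filtration for which this eventual value is $x\res n$, for all limit $\xi$ and all $n$.
\end{definition}

In \cite{CV} coding is phrased by saying that $x$ is the union of the strings $s_t(N_\eta,N_\xi)$ for $\eta$ in a final segment of $\xi$. The lengths of these strings tend to infinity, which gives the formulation above.

\begin{theorem}[Caicedo--Veli\v{c}kovi\'c \cite{CV}]\label{thm:CV}
Assume $\BPFA$. For any ladder system, every triple is stabilized by some filtration, and every real is coded by some triple.
\end{theorem}

The next observation, also from \cite{CV}, is a theorem of $\ZFC$.

\begin{lemma}\label{lem:codes}
A triple $t$ codes at most one real. If $t$ codes $x$, and $M$ is a transitive model of $\ZFC^-$ containing $\vec c$, $t$ and a filtration which stabilizes $t$, then $x\in M$.
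\end{lemma}

\begin{proof}
Two stabilizing filtrations agree on a club. If $\xi$ is a limit point of that club, they agree at $\xi$ and cofinally below $\xi$, so they have the same eventual values at $\xi$. This gives uniqueness. It also shows that $M$ can compute $x$ from its own filtration and a suitable $\xi$.
\end{proof}

\subsection{Specializing the $\square$-tree}

Fix a real $p$, and let $\Sing$ be the class of limit ordinals which are singular in $L[p]$. Jensen's global square sequence $(C_\eta\mid\eta\in\Sing)$ of $L[p]$ has the following properties (see \cite{Jensen,Fr1}).
\begin{enumerate}
\item $C_\eta$ is closed and unbounded in $\eta$, and $\otp C_\eta<\eta$.
\item If $\xi<\eta$ is a limit point of $C_\eta$, then $\xi\in\Sing$ and $C_\xi=C_\eta\cap\xi$.
\item The relation ``$\eta\in\Sing$ and $C=C_\eta$'' is $\Sigma_1(p)$.
\end{enumerate}
Write $\xi\lhd\eta$ if $\eta\in\Sing$ and $\xi<\eta$ is a limit point of $C_\eta$. This is a $\Sigma_1(p)$ tree order.

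\begin{definition}
A \emph{certificate} for a limit ordinal $\theta$ is a pair $(D,f)$ such that $D$ is closed and unbounded in $\theta$, $f\colon D\to\omega$, and $f(\xi)\ne f(\eta)$ whenever $\xi\lhd\eta$ both lie in $D$. It is \emph{full} if $D\subseteq\Sing$.
\end{definition}

Being a certificate is $\Pi_1(p)$. Being a full certificate is $\Sigma_1(p)$, since it can be checked from the sequence $(C_\eta\mid\eta\in D)$. The next two lemmas are Todorcevic's argument \cite{To1,To2}, which \cite{Ho2} also uses, in the form we need.

\begin{lemma}\label{lem:cof}
If $\theta\in\Sing$ and $(D,f)$ is a certificate for $\theta$, then $\theta$ has cofinality $\omega$ in every inner model of $\ZFC$ containing $p$, $D$ and $f$.
\end{lemma}

\begin{proof}
Work in such a model and suppose that $\theta$ has uncountable cofinality. The limit points of $C_\theta$ which lie in $D$ then form an unbounded subset of $\theta$. This set is a $\lhd$-chain, so $f$ maps it injectively into $\omega$, a contradiction.
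\end{proof}

\begin{lemma}\label{lem:cert}
Assume $\BPFA$ and that $p^\#$ does not exist. Let $\sigma$ be a sentence, with a constant for $p$, which holds in $L_\theta[p]$ for all sufficiently large regular $\theta$. Then there are $\theta<\omega_2$ and a full certificate $(D,f)$ for $\theta$ such that $\otp D=\omega_1$ and $L_\theta[p]\models\sigma$.
\end{lemma}

\begin{proof}
Take a large singular cardinal $\mu$ and let $\theta=\mu^+$, so that $L_\theta[p]\models\sigma$. By the covering lemma $\theta=(\mu^+)^{L[p]}$. Hence all limit ordinals between $\mu$ and $\theta$ are in $\Sing$.

Call a club $C\subseteq\theta$ a thread if $\eta\in\Sing$ and $C\cap\eta=C_\eta$ for all limit points $\eta<\theta$ of $C$. There is no thread in $V$, since every club in $\theta$ has a limit point $\eta$ with $\otp(C\cap\eta)=\eta$. Nor does the $\sigma$-closed forcing $\Col(\omega_1,\theta)$ add one. If a condition forced the contrary, two mutually generic filters through it would give two threads in a model where $\theta$ has cofinality $\omega_1$. These would have unboundedly many common limit points. So they would be equal, and would therefore lie in $V$.

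After forcing with $\Col(\omega_1,\theta)$, choose a club $D\subseteq\theta$ of order type $\omega_1$ consisting of limit ordinals above $\mu$. The tree $(D,\lhd)$ has no uncountable chain, because the union of the sets $C_\eta$ along such a chain would be a thread. By \cite{BMR}, a ccc forcing adds a function $f\colon D\to\omega$ which is injective on chains.

Thus a proper forcing adds $\theta$, $D$ and $f$ as required. Their existence is a $\Sigma_1$ statement about $p$ and $\omega_1$, so by $\BPFA$ it holds in $H(\omega_2)$.
\end{proof}

\subsection{Almost disjoint coding}

For a real $u$ and $n<\omega$, let $d(u,n)$ be the set of numerical codes of the tuples $(n,m,u\cap m)$, $m<\omega$. Different pairs $(u,n)$ give infinite, almost disjoint sets. For reals $r$ and $u$ put
\[ r[u]=\{n<\omega\mid r\cap d(u,n)\text{ is finite}\}. \]
The map $(r,u)\mapsto r[u]$ is arithmetical. Solovay's almost disjoint coding lemma (see \cite{MS}), applied to the sets $d(u,n)$, reads as follows.

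\begin{lemma}\label{lem:ad}
Assume $\MA_{\omega_1}$. If $U$ is a set of at most $\aleph_1$ reals and $g$ maps $U$ to the reals, then there is a real $r$ with $r[u]=g(u)$ for all $u\in U$.
\end{lemma}

\section{$\Sigma^1_n$-predicates with quantifiers of length $\omega_1$}

The use of Lemma \ref{lem:ad} to compress $\aleph_1$ reals into one is classical; see \cite{MS,Har}. We apply it to witnesses for formulas of arbitrary projective complexity.

\begin{definition}
A \emph{selector} is a set $W\subseteq\WO$ containing exactly one code for each infinite countable ordinal.
\end{definition}

If $\omega_1^{L[a]}=\omega_1$, then the $<_{L[a]}$-least codes form a $\Sigma^1_2(a)$ selector.

Given a selector $W$ and a real $r$, let
\[ r[W]=\{r[u]\mid u\in W\},\qquad E_r=\{(u,v)\in W\times W\mid 0\in r[u\oplus v]\}. \]
We say that $r$ \emph{represents} a transitive set $T$ if $(W,E_r)\cong(T,\in)$. Under $\MA_{\omega_1}$, every nonempty set of at most $\aleph_1$ reals has the form $r[W]$, and every transitive set of size $\aleph_1$ is represented by a real.

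For the rest of this section assume $\MA_{\omega_1}$, let $k\ge2$, and let $W$ be a $\Sigma^1_k(a)$ selector.

\begin{lemma}\label{lem:closure}
For $n>k$, the classes $\Sigma^1_n(a)$ and $\Pi^1_n(a)$ are closed under the quantifiers $\exists u\in W$ and $\forall u\in W$.
\end{lemma}

\begin{proof}
By duality it is enough to treat $\Sigma^1_n(a)$, and the existential quantifier is immediate. Let $\psi$ be $\Pi^1_{n-1}(a)$. By Choice and Lemma \ref{lem:ad},
\[ \forall u\in W\,\exists y\,\psi(x,u,y)\iff\exists r\,\forall u\,\bigl(u\notin W\lor\psi(x,u,r[u])\bigr). \]
Since $k\le n-1$, the formula following $\exists r$ is $\Pi^1_{n-1}(a)$.
\end{proof}

For $k=2$ the following translation appears, in a different form, in \cite{CF}.

\begin{lemma}\label{lem:translate}
If $\varphi$ is a $\Sigma_1$ formula, then the set of reals $x$ with $H(\omega_2)\models\varphi(x,W)$ is $\Sigma^1_{k+1}(a)$.
\end{lemma}

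\begin{proof}
We have $H(\omega_2)\models\varphi(x,W)$ if and only if $\varphi(x,W)$ holds in some transitive set $T$ of size $\aleph_1$ with $\omega,x,W\in T$. Such a $T$ is represented by a real. So the statement is equivalent to the existence of a real $r$ and of elements $s_0,s_1$ and $i_m$ ($m<\omega$) of $W$ satisfying the conditions below. Here $\operatorname{Rep}(s,y)$ abbreviates
\[ \forall v\in W\,\bigl(v\,E_r\,s\leftrightarrow\exists m\in y\ (v=i_m)\bigr). \]
\begin{enumerate}
\item $E_r$ is wellfounded.
\item $E_r$ is extensional on $W$, and $\operatorname{Rep}(i_m,\{0,\dots,m-1\})$ holds for all $m$.
\item $\operatorname{Rep}(s_0,x)$.
\item $\forall u\in W\,\exists s\in W\,(s\,E_r\,s_1\land\operatorname{Rep}(s,u))$.
\item $\forall s\in W\,(s\,E_r\,s_1\to\exists u\in W\operatorname{Rep}(s,u))$.
\item $(W,E_r)\models\varphi(s_0,s_1)$.
\end{enumerate}
Indeed, conditions 1--5 say that $(W,E_r)$ has a transitive collapse which sends $i_m$ to $m$, $s_0$ to $x$, and $s_1$ to $W$.

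Condition 1 denies the existence of a descending $\omega$-sequence of elements of $W$, so it is $\Pi^1_k(a)$. The others are built from arithmetical relations by connectives, number quantifiers and quantifiers over $W$. They are $\Delta^1_{k+1}(a)$ by Lemma \ref{lem:closure}.
\end{proof}

\section{$W$-models}

\subsection{Strategy for uniformization}

To uniformize a $\Sigma^1_n$ relation by least witnesses, one has to say in a $\Sigma^1_n$ way that all earlier candidates fail. In $L$ there are countably many earlier candidates, and a number quantifier suffices. Under $\BPFA$ there may be $\aleph_1$ of them, and Lemma \ref{lem:closure} provides a quantifier of that length. What remains is to recognize, by a $\Sigma_1$ formula, a \emph{complete} list of the earlier candidates. For this we use the fact that suitable models of Theorem \ref{thm:CV} are determined by their heights. This idea comes from \cite{CV}; see also \cite{CF,Ho1}.

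Fix a selector $W$. For a countable limit ordinal $\xi$, the code of $\xi$ in $W$ gives a bijection $e\colon\omega\to\xi$. Let $c_\xi$ be the set of values of $e$ which exceed all earlier values. Stabilization and coding will refer to this ladder system. A transitive model of $\ZFC^-$ with $W$ as an element computes both $\omega_1$ and $\vec c$ correctly.

\begin{definition}
A \emph{$W$-model} is a transitive model $M\in H(\omega_2)$ of $\ZFC^-$ such that $W\in M$ and $M$ satisfies:
\begin{enumerate}
\item[(M1)] every set belongs to a transitive set which is represented by a real;
\item[(M2)] every triple is stabilized by a filtration;
\item[(M3)] every real is coded by a triple.
\end{enumerate}
\end{definition}

Inside $M$, the bound $\omega_2$ in the definition of a triple is omitted. By (M1), each limit ordinal of $M$ has cofinality $\omega$ or $\omega_1$ in $M$, and this is then its true cofinality. So the triples of $M$ are exactly the triples below $o(M)$. Being a $W$-model is $\Delta_1(W)$ over $H(\omega_2)$, and a $W$-model correctly recognizes which of its elements are $W$-models.

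\begin{lemma}[$\ZFC$]\label{lem:compare}
Let $M$ and $N$ be $W$-models. If $o(M)\le o(N)$, then $M\subseteq N$. If $o(M)<o(N)$, then $M\in N$.
\end{lemma}

\begin{proof}
Assume $o(M)\le o(N)$. A real of $M$ is coded by a triple below $o(M)$, and $N$ contains a filtration stabilizing that triple. By Lemma \ref{lem:codes} the real lies in $N$. A transitive model of $\ZFC^-$ containing $W$ and $r$ also contains the transitive set represented by $r$, if there is one. So (M1) gives $M\subseteq N$.

Now assume $o(M)<o(N)$, and let $X$ be the set of reals of $M$. Then
\[ X=\{x\in N\mid N\models\text{``some triple below $o(M)$ codes $x$''}\}. \]
The inclusion $\subseteq$ follows from (M3) in $M$, since $M\subseteq N$. The inclusion $\supseteq$ follows from (M2) in $M$ and Lemma \ref{lem:codes}. Each triple codes at most one real, so $X\in N$ by Replacement. Finally, $M$ is the union of the transitive sets represented by members of $X$. Another application of Replacement gives $M\in N$.
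\end{proof}

\subsection{Definition of the wellorder}

For a real $x$ which lies in a $W$-model, let $M_x$ be the $W$-model of least height containing $x$. Let $t_x$ be the lexicographically least triple $t$ such that $M_x\models$ ``$t$ codes $x$''. Put
\[ x\prec y\iff o(M_x)<o(M_y)\ \text{ or }\ \bigl(M_x=M_y\text{ and }t_x<_{\mathrm{lex}}t_y\bigr). \]
By Lemmas \ref{lem:codes} and \ref{lem:compare}, this wellorders the reals which lie in $W$-models. All predecessors of $y$ belong to $M_y$, so there are at most $\aleph_1$ of them. Let
\[ I(r,y)\iff r[W]=\{x\mid x\preceq y\}. \]

\begin{lemma}\label{lem:good}
Assume $\BPFA$. Every element of $H(\omega_2)$ belongs to a $W$-model, and $\prec$ wellorders all reals in order type $\omega_2$. For every real $y$ there is an $r$ with $I(r,y)$. The relation $I$ is $\Sigma_1(W)$ over $H(\omega_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ad} and Theorem \ref{thm:CV}, $H(\omega_2)$ satisfies (M1)--(M3). Any elementary submodel of it of size $\aleph_1$ which includes $\omega_1\cup\{W\}$ is transitive, and so is a $W$-model. This proves the first assertion. The order type is $\omega_2$ because $2^{\aleph_0}>\aleph_1$. The existence of $r$ follows from Lemma \ref{lem:ad}.

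Let $N$ be a $W$-model. By Lemma \ref{lem:compare}, its elements include \emph{all} $W$-models of smaller height. Hence the definition of $\prec$, evaluated in $N$, yields an initial segment of the true order $\prec$, namely its restriction to the reals $x$ with $M_x\in N$. It follows that $I(r,y)$ holds if and only if there is a $W$-model $N$ with $r,y\in N$ and
\[ N\models\text{``$y$ lies in a $W$-model, and $r[W]=\{x\mid x\preceq y\}$''}. \]
This is a $\Sigma_1(W)$ condition.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The implication}

We prove a more general statement, which does not mention $L$.

\begin{theorem}\label{thm:general}
Assume $\BPFA$, let $k\ge2$, and suppose that there is a $\Sigma^1_k(a)$ selector. Then the reals have a $\Delta^1_{k+1}(a)$ wellorder, and $\Sigma^1_n(a)$ has the uniformization property and the scale property for every $n>k$.
\end{theorem}

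\begin{proof}
Let $W$ be the selector. By Lemmas \ref{lem:translate} and \ref{lem:good}, $I$ is $\Sigma^1_{k+1}(a)$. Now $x\preceq y$ holds if and only if $\exists r\,(I(r,y)\land\exists u\in W\ r[u]=x)$. So $\preceq$ is $\Sigma^1_{k+1}(a)$, and as it is a linear order of all reals it is $\Delta^1_{k+1}(a)$.

Fix $n>k$. For any formula $\varphi$,
\[ \forall v'\prec v\ \varphi(v')\iff\exists r\,\Bigl(I(r,v)\land\forall u\in W\,\bigl(r[u]=v\lor\varphi(r[u])\bigr)\Bigr). \]
By Lemma \ref{lem:closure}, $\Sigma^1_n(a)$ is therefore closed under $\forall v'\prec v$, and hence under $\forall v'\preceq v$.

Let $A$ be a $\Sigma^1_n(a)$ relation, and write $A(x,y)\Leftrightarrow\exists z\,B(x,y\oplus z)$ with $B\in\Pi^1_{n-1}(a)$. The relation
\[ \exists z\,\bigl(B(x,y\oplus z)\land\forall v\prec y\oplus z\ \neg B(x,v)\bigr) \]
is $\Sigma^1_n(a)$. For each $x$ in the domain of $A$ it holds of exactly one $y$, the first component of the least $v$ with $B(x,v)$. So it uniformizes $A$.

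For the scale property, let $A=\{x\mid\exists z\,B(x\oplus z)\}$ with $B\in\Pi^1_{n-1}(a)$. For $x\in A$, let $\rho(x)$ be the $\prec$-rank of the least real of the form $x\oplus z$ in $B$. Put $\rho(x)=\infty$ for $x\notin A$. Then ``$x\in A$ and $\rho(x)\le\rho(y)$'' is expressed by
\[ \exists z\,\bigl(B(x\oplus z)\land\forall v\prec x\oplus z\ (\text{if $v$ has first component $y$, then }\neg B(v))\bigr). \]
Replacing $\prec$ by $\preceq$ expresses ``$x\in A$ and $\rho(x)<\rho(y)$''. Thus $\rho$ is a $\Sigma^1_n(a)$-norm. It is injective on $A$, so a sequence in $A$ with eventually constant norm is eventually constant. Hence $(\rho,\rho,\dots)$ is a scale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The case $n=2$ holds in $\ZFC$ (see \cite{Mos}). For $n\ge3$, apply Theorem \ref{thm:general} with $k=2$.
\end{proof}

\begin{corollary}
Assume $\BPFA$. If some uncountable set of reals has a projective wellorder, then $\bSigma^1_n$ has the uniformization property for all sufficiently large $n$.
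\end{corollary}

\begin{proof}
Let $U$ be the initial segment of order type $\omega_1$; it is a projective set. By Lemma \ref{lem:ad} there is a real $r$ such that $r[u]$ is a code for $\omega+\alpha$ whenever $u$ is the $\alpha$-th element of $U$. Then $\{r[u]\mid u\in U\}$ is a projective selector.
\end{proof}

\subsection{The converse}

The main step is a dichotomy. It is related to arguments of Friedman \cite{Fr2} and Schindler \cite{Sch}, which derive reflection properties of $\omega_1$ in $L$ from generic absoluteness; see also \cite{NN}. We need the second alternative to be witnessed by a $\Pi^1_2(p)$ set, with no further parameter. The localization which achieves this is in the spirit of David's trick \cite{David}.

\begin{lemma}\label{lem:dichotomy}
Assume $\BPFA$. Let $p$ be a real, and let $\sigma$ be a sentence, with a constant for $p$, which holds in $L_\theta[p]$ for all sufficiently large regular $\theta$. Then at least one of the following is true.
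\begin{enumerate}
\item[(i)] $L_\theta[p]\models\sigma$ for some $\theta<\omega_1$ which is an uncountable regular cardinal of $L[p]$.
\item[(ii)] There is a nonempty $\Pi^1_2(p)$ set $P$ such that $\omega_1^{L[p,r]}=\omega_1$ for all $r\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p^\#$ exists, then (i) holds by indiscernibility. So assume that $p^\#$ does not exist and that (i) fails.

If $\alpha$ is closed under G\"odel pairing, we read a set $A\subseteq\alpha$, in a fixed way, as a structure $(\alpha,E,D',f')$ with $E\subseteq\alpha\times\alpha$, $D'\subseteq\alpha$ and $f'\subseteq\alpha\times\omega$. We say that $A$ \emph{presents $(\theta,D,f)$ over $\alpha$} if this structure is isomorphic to $(\theta,\in,D,f)$.

Let $b=(b_\beta\mid\beta<\alpha)$ be a sequence of reals. In forming $L[p,b]$ we identify $b$ with $\{\omega\cdot\beta+m\mid\beta<\alpha,\ m\in b_\beta\}$. Call $b$ \emph{sound} if $\alpha<\omega_1$, all $b_\beta$ are in $\WO$, and one of the following holds.
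\begin{enumerate}
\item[(a)] $\alpha\le\omega$, or $\alpha$ is a successor.
\item[(b)] $|b_\beta|\ge\alpha$ for some $\beta<\alpha$.
\item[(c)] The set $\{\beta<\alpha\mid |b_\beta|\text{ is odd}\}$ presents some $(\theta,D,f)$ over $\alpha$, where $(D,f)$ is a certificate for $\theta$, $\otp D=\alpha$, and $L_\theta[p]\models\sigma$.
\end{enumerate}
The presented objects are unique and are obtained by a transitive collapse, and being a certificate is $\Pi_1(p)$. So soundness is $\Pi_1(p)$ over $H(\omega_1)$.

\begin{claim}
If $b$ is sound of length $\alpha$ and every $\beta<\alpha$ is countable in $L[p,b]$, then $\alpha$ is countable in $L[p,b]$.
\end{claim}

This is clear in cases (a) and (b). Otherwise (c) holds and $\omega<\theta<\omega_1$. Since (i) fails, $\theta\in\Sing$. By Lemma \ref{lem:cof}, $\theta$ has cofinality $\omega$ in $L[p,b]$, and so does $\alpha=\otp D$. Thus in $L[p,b]$ the ordinal $\alpha$ is a countable union of countable sets. This proves the claim.

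Each real $r$ determines a sequence $b^r$ by the following recursion. Suppose that $b^r\res\alpha$ has been defined. If $\alpha$ is uncountable in $L[p,b^r\res\alpha]$, stop. Otherwise let $u_\alpha$ be the least code for $\omega+\alpha$ in the canonical wellorder of $L[p,b^r\res\alpha]$, and put $b^r_\alpha=r[u_\alpha]$. The recursion can be carried out in $L[p,r]$, and it stops at $\omega_1$ at the latest.

Each $u_\alpha$ appears at a countable level of $L[p,b^r\res\alpha]$. So ``$b$ is a countable initial segment of $b^r$'' is $\Sigma_1(p)$ over $H(\omega_1)$, as a relation of $b$ and $r$; here we allow $b=b^r$. Hence
\[ P=\{r\mid\text{every countable initial segment of $b^r$ is sound}\} \]
is $\Pi_1(p)$ over $H(\omega_1)$, that is, $\Pi^1_2(p)$. If $r\in P$, the claim shows that the recursion does not stop at a countable stage. Then $L[p,r]$ contains $u_\alpha$ for every $\alpha<\omega_1$, and so $\omega_1^{L[p,r]}=\omega_1$.

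It remains to show that $P$ is nonempty. Take $(\theta,D,f)$ from Lemma \ref{lem:cert}, and let $A\subseteq\omega_1$ present it over $\omega_1$. Take a continuous chain of countable elementary submodels $X$ of $H(\omega_2)$ containing $p$ and $A$, such that the ordinals $X\cap\omega_1$ form a club $K$. The statement
\begin{quote}
$A$ presents over $\omega_1$ some $(\theta,D,f)$ such that $(D,f)$ is a full certificate for $\theta$, $\otp D=\omega_1$ and $L_\theta[p]\models\sigma$
\end{quote}
is $\Sigma_1$ in $A$, $\omega_1$ and $p$. Collapsing the models $X$, we see that for each $\alpha\in K$ it is true with $A\cap\alpha$ and $\alpha$ in place of $A$ and $\omega_1$.

For $\beta<\omega_1$ choose $b_\beta\in\WO$ such that $|b_\beta|\ge\min(K\setminus(\beta+1))$, and such that $|b_\beta|$ is odd if and only if $\beta\in A$. Let $b=(b_\beta\mid\beta<\omega_1)$. Every $b\res\alpha$ with $\alpha<\omega_1$ is sound: if (a) and (b) fail, then $K$ is unbounded in $\alpha$, so $\alpha\in K$ and (c) holds.

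By the claim and induction, each $\alpha<\omega_1$ is countable in $L[p,b\res\alpha]$. Let $u_\alpha$ be the least code for $\omega+\alpha$ in that model. These codes are distinct, so Lemma \ref{lem:ad} gives a real $r$ with $r[u_\alpha]=b_\alpha$ for all $\alpha<\omega_1$. Then $b^r=b$, and $r\in P$.
\end{proof}

For a $\Sigma^1_3$ formula $\varphi$, let $\sigma_\varphi$ be the sentence ``there is an infinite cardinal $\lambda$ such that $\lambda^+$ exists and $\Col(\omega,\lambda)$ forces $\varphi(p)$''. Suppose that $\theta$ is a regular cardinal of $L[p]$ and that $(\lambda^+)^{L[p]}<\theta$. Then $L_\theta[p]$ contains all dense subsets of $\Col(\omega,\lambda)$ and all nice names for reals which lie in $L[p]$. So it agrees with $L[p]$ on whether $\Col(\omega,\lambda)$ forces $\varphi(p)$.

\begin{lemma}\label{lem:truth}
Assume $\BPFA$, that every real lies in a set-generic extension of $L[p]$, and that (ii) of Lemma \ref{lem:dichotomy} fails for $p$. Let $\kappa=\omega_1^V$. Then for every $\Sigma^1_3$ formula $\varphi$,
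\[ \varphi(p)\iff L[p]\models\text{``$L_\theta[p]\models\sigma_\varphi$ for some uncountable regular $\theta<\kappa$''}. \]
In particular, every $\Sigma^1_3(p)$ subset of $\omega$ belongs to $L[p]$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(p)$ holds. A witness lies in a set-generic extension of $L[p]$, and $\varphi(p)$ holds there by Shoenfield's theorem. That extension can be absorbed into an extension of $L[p]$ by $\Col(\omega,\lambda)$, for some $\lambda$. By upward absoluteness and homogeneity, $\Col(\omega,\lambda)$ forces $\varphi(p)$ over $L[p]$. Hence $\sigma_\varphi$ holds in $L_\theta[p]$ for all large regular $\theta$, and Lemma \ref{lem:dichotomy} gives the right-hand side.

Conversely, let $\theta<\kappa$ and $\lambda$ witness the right-hand side. As $\theta$ is countable, $V$ contains a filter on $\Col(\omega,\lambda)$ which is generic over $L[p]$. Then $\varphi(p)$ holds in the resulting extension, and hence in $V$.

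The last assertion follows because the right-hand side is uniform in $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(A) Assume 3. Then $\Sigma^1_n(a\oplus p)=\Sigma^1_n(p)$ for $n\ge3$, so Theorem \ref{thm:A} and Kondo's theorem give 1. Clearly 1 implies 2.

Assume 2. Then every nonempty $\Sigma^1_3(p)$ set has a $\Delta^1_3(p)$ element. The set of reals outside $L[p]$ is $\Pi^1_2(p)$, and it is nonempty because $\CH$ fails. So some $\Delta^1_3(p)$ real is not in $L[p]$. By Lemma \ref{lem:truth}, there is a set $P$ as in Lemma \ref{lem:dichotomy}(ii). Choose a $\Delta^1_3(p)$ element $r$ of $P$. Then $a=p\oplus r$ witnesses 3.

(B) Theorems \ref{thm:A} and \ref{thm:general} show that 3 implies 1 and 4. Clearly 1 implies 2. That 4 implies 5 is Sierpi\'nski's argument: if $X$ is the shortest non-null initial segment of the wellorder, then by Fubini's theorem $X$ and the restriction of the wellorder to $X$ cannot both be measurable.

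It remains to refute 2 and 5 when 3 fails. Let $q$ be any real which computes $p$. By the intermediate model theorem, every real lies in a set-generic extension of $L[q]$. Since 3 fails, Lemma \ref{lem:truth} applies to $q$.

Suppose that a function $F$ with $\bSigma^1_3$ graph uniformizes the $\Pi^1_2$ relation $\{(x,y)\mid y\notin L[x]\}$. Choose $q$ as above such that the graph is $\Sigma^1_3(q)$. Then $F(q)$ is a $\Delta^1_3(q)$ real outside $L[q]$, contradicting Lemma \ref{lem:truth}. So 2 fails.

Finally, any $\bSigma^1_3$ set has the form $X=\{x\mid\varphi(q\oplus x)\}$ with $q$ as above. Lemma \ref{lem:truth}, applied to each $q\oplus x$, gives a single formula $\psi$ with
\[ X=\{x\mid L[q][x]\models\psi(q,x,\omega_1^V)\}. \]
As in \cite{Sol}, $X$ agrees with a Borel set on the reals which are random over $L[q]$. Almost all reals are random over $L[q]$, because $L[q]$ has only countably many reals. So $X$ is measurable, and 5 fails.
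\end{proof}

The conditions in (A) and (B) really differ for $p=\emptyset$. Let $\kappa$ be reflecting in $L$. There is a cardinal $\mu<\kappa$ such that $\Col(\omega,\mu)$ forces every $\Sigma^1_3$ sentence which can be forced over $L$. Force with $\Col(\omega,\mu)$, which keeps $\kappa$ reflecting, and then force $\BPFA$ by a proper forcing. The collapsing real witnesses (B)3. On the other hand, the true $\Sigma^1_3$ sentences are exactly those forced over $L$ by $\Col(\omega,\mu)$. So all $\Delta^1_3$ reals are constructible, and lightface $\Sigma^1_3$-uniformization fails.

\begin{corollary}\label{cor:strength}
The theory ``$\ZFC+\BPFA+{}$boldface global $\Sigma$-uniformization fails'' is equiconsistent with the existence of a reflecting cardinal above a remarkable cardinal.
\end{corollary}

\begin{proof}
We use two results of Schindler \cite{Sch} (see also \cite{FSW}). First, if $\BPFA$ holds and $\omega_1^{L[a]}<\omega_1$ for all reals $a$, then $\omega_1$ is remarkable in $L$. Moreover $\BPFA$ implies that $\omega_2$ is reflecting in $L$ \cite{GS}. With Theorem \ref{thm:A} this gives the lower bound.

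Second, if $L$ has a reflecting cardinal above a remarkable cardinal, then some set-generic extension of $L$ satisfies $\BPFA$ and has all projective sets measurable. By Theorem \ref{thm:B}, $\bSigma^1_3$-uniformization fails there.
\end{proof}

\subsection{Martin's Axiom}

The construction below adapts the infinitely generic structures of Robinson \cite{Rob} to ccc extensions. Martin's Axiom in the ground model allows any two such extensions to be amalgamated.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $V\models\BPFA+\omega_1=\omega_1^L$. By Lemmas \ref{lem:ad} and \ref{lem:good}, $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. Let $\cK$ be the class of ccc complete Boolean algebras of size at most $\aleph_2$. We call $\bB$ an \emph{extension} of $\bA$ if $\bA$ is a complete subalgebra of $\bB$.

A \emph{chain} is a sequence of successive extensions in $\cK$, of length at most $\omega_2$, in which completions of direct limits are taken at limit stages. By the Solovay--Tennenbaum theorem, the limit of a chain is in $\cK$ and extends every term. For a chain of length $\omega_2$, each name for a subset of $\omega_1$ in the limit comes from some term.

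Call a class $\cD\subseteq\cK$ \emph{large} if
\begin{itemize}
\item it is closed under isomorphism,
\item every algebra in $\cK$ has an extension in $\cD$, and
\item it contains the limit of each chain of length $\omega_2$ with cofinally many terms in $\cD$.
\end{itemize}
A countable intersection of large classes is large, since one chain can visit each of them cofinally often. By the usual consistency proof for Martin's Axiom, the class $\mathcal M$ of algebras in $\cK$ which force $\MA_{\omega_1}$ and the existence of a new real is large.

\begin{claim}
For each $n$ there is a large class $\cD_n$ with the following property. If $\bA,\bB\in\cD_n$ and $\bB$ extends $\bA$, then $\|\varphi(\tau)\|_\bA=\|\varphi(\tau)\|_\bB$ for every $\Sigma^1_n$ formula $\varphi$ and every $\bA$-name $\tau$ for a real.
\end{claim}

For arithmetical formulas take $\cD_0=\cK$. Suppose that $\cD_n$ is given and that $\varphi$ is $\Sigma^1_{n+1}$. Along extensions within $\cD_n$, the value $\|\varphi(\tau)\|$ can only increase. Say that $\bA\in\cD_n$ \emph{settles} $(\varphi,\tau)$ if no extension in $\cD_n$ increases this value. In that case all extensions of $\bA$ in $\cD_n$ settle the pair as well.

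Given $\bA\in\cD_n$ and an $\bA$-name $\tau$, some extension of $\bA$ in $\cD_n$ settles $(\varphi,\tau)$. Otherwise we could build a chain of length $\omega_1$, with all successor terms in $\cD_n$, along which the values strictly increase. Its limit would not be ccc.

Let $\cD_{n+1}$ consist of the algebras in $\cD_n$ which settle all pairs $(\varphi,\tau)$ formed with their own names. This class has the required absoluteness property. Each algebra in $\cK$ has at most $\aleph_2$ names for reals, up to equivalence. So bookkeeping along a chain of length $\omega_2$ extends it to a member of $\cD_{n+1}$. Finally, consider a chain of length $\omega_2$ with cofinally many terms in $\cD_{n+1}$. Its limit lies in $\cD_n$, and each pair is already settled by some term. So the limit is in $\cD_{n+1}$. This proves the claim.

Let $\cD=\mathcal M\cap\bigcap_n\cD_n$, fix $\bB\in\cD$, and let $G$ be $\bB$-generic. Then $V[G]\models\MA+2^{\aleph_0}=\aleph_2$.

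\emph{The new reals form a nonempty $\Pi^1_3$ set in $V[G]$.} Let $W$ be the $\Sigma^1_2$ selector of $L$-least codes. The $W$-models of $V$ remain $W$-models in $V[G]$, and their heights are cofinal in $\omega_2$. By Lemma \ref{lem:compare}, every $W$-model of $V[G]$ is included in one from $V$. So a real belongs to $V$ if and only if it lies in a $W$-model. This condition is $\Sigma^1_3$, by Lemma \ref{lem:translate} applied in $V[G]$.

\emph{No new real is definable in second order arithmetic in $V[G]$.} Suppose that some nonzero $b\in\bB$ forces that $\tau$ is a new real and is the unique solution of a projective formula $\varphi$. Since $\MA_{\omega_1}$ holds in $V$, the product of the forcing $\bB$ with itself is ccc. So its completion is in $\cK$ and has an extension $\bC\in\cD$. Both canonical copies of $\bB$ belong to $\cD$ and are complete subalgebras of $\bC$.

Let $H$ be $\bC$-generic with $(b,b)\in H$, and let $G_0,G_1$ be the two mutually generic filters which it induces on $\bB$. By the claim, each of $\tau^{G_0}$ and $\tau^{G_1}$ is the unique solution of $\varphi$ in $V[H]$. So they are equal and lie in $V[G_0]\cap V[G_1]=V$, a contradiction.

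For $n\ge4$, $\Sigma^1_n$-uniformization would provide a $\Delta^1_n$ element of every nonempty $\Pi^1_3$ set. It therefore fails in $V[G]$.
\end{proof}

\subsection{Sharps and remaining questions}

The equivalences of Theorem \ref{thm:B} do not follow from $\BPFA$ alone. To see this we use the Dodd--Jensen core model $K$ and its relativizations $K_x$ to reals $x$. If there is no inner model with a measurable cardinal, then the following hold (see \cite{DJ,DJK,SW}).
\begin{enumerate}
\item[(K1)] Set forcing changes neither this hypothesis nor $K$.
\item[(K2)] The reals of $K_x$ have a wellorder with countable initial segments, such that ``$y\in K_x$ and the columns of $r$ list $y$ and its predecessors'' is a $\Sigma^1_3$ relation of $x,y,r$.
\item[(K3)] (Jensen) If every real has a sharp, then each nonempty $\Pi^1_2(x)$ set meets $K_x$.
\end{enumerate}

\begin{proposition}\label{prop:sharps}
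Relative to a measurable cardinal, it is consistent that $\BPFA$ and global $\Sigma$-uniformization hold while $\omega_1^{L[a]}<\omega_1$ for every real $a$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the least ordinal which is measurable in an inner model $L[U]$, and start from $V_\kappa^{L[U]}$. This model satisfies $V=K$, is closed under sharps, has a reflecting cardinal, and has no inner model with a measurable cardinal. Force $\BPFA$ by a proper set forcing. In the extension every real $a$ has a sharp, so $\omega_1^{L[a]}<\omega_1$.

By (K1), $\omega_1^K=\omega_1$. By (K2), the $K$-least codes form a $\Sigma^1_3$ selector. So Theorem \ref{thm:general} gives $\Sigma^1_n$-uniformization for $n\ge4$.

For $n=3$, write the given relation as $\exists z\,B(x,y\oplus z)$ with $B\in\Pi^1_2$. Choose the least $v\in K_x$ with $B(x,v)$; by (K3) it exists whenever the section at $x$ is nonempty. By (K2) this choice is $\Sigma^1_3$, and its first component uniformizes the relation.
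\end{proof}

Our arguments leave two questions open.

\begin{question}
Assume $\BPFA$ and that $0^\#$ does not exist. Does $\bSigma^1_3$-uniformization imply that $\omega_1=\omega_1^{L[a]}$ for some real $a$?
\end{question}

By Theorem \ref{thm:B}, a counterexample would have to contain, for each real $p$, a real which is not set-generic over $L[p]$.

\begin{question}
Does $\MA_{\omega_1}+\omega_1=\omega_1^L$ imply $\Sigma^1_3$-uniformization?
\end{question}

By Theorem \ref{thm:C}, this is the only lightface level above the second at which such an implication could hold.

\begin{thebibliography}{99}

\bibitem{Addison} J. W. Addison, Some consequences of the axiom of constructibility, \emph{Fund. Math.} 46 (1959), 337--357.

\bibitem{Bag} J. Bagaria, Bounded forcing axioms as principles of generic absoluteness, \emph{Arch. Math. Logic} 39 (2000), 393--401.

\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, Embedding trees in the rationals, \emph{Proc. Nat. Acad. Sci. U.S.A.} 67 (1970), 1748--1753.

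\bibitem{CF} A. E. Caicedo and S.-D. Friedman, $\BPFA$ and projective well-orderings of the reals, \emph{J. Symbolic Logic} 76 (2011), 1126--1136.

\bibitem{CV} A. E. Caicedo and B. Veli\v{c}kovi\'c, The bounded proper forcing axiom and well orderings of the reals, \emph{Math. Res. Lett.} 13 (2006), 393--408.

\bibitem{David} R. David, A very absolute $\Pi^1_2$ real singleton, \emph{Ann. Math. Logic} 23 (1982), 101--120.

\bibitem{DJ} A. Dodd and R. Jensen, The core model, \emph{Ann. Math. Logic} 20 (1981), 43--75.

\bibitem{DJK} H.-D. Donder, R. Jensen and B. Koppelberg, Some applications of the core model, in \emph{Set Theory and Model Theory}, Lecture Notes in Math. 872, Springer, 1981.

\bibitem{FSW} V. Fischer, D. Schrittesser and T. Weinert, Definable MAD families and forcing axioms, \emph{Ann. Pure Appl. Logic} 172 (2021).

\bibitem{Fr1} S.-D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

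\bibitem{Fr2} S.-D. Friedman, Generic $\Sigma^1_3$ absoluteness, \emph{J. Symbolic Logic} 69 (2004), 73--80.

\bibitem{GS} M. Goldstern and S. Shelah, The bounded proper forcing axiom, \emph{J. Symbolic Logic} 60 (1995), 58--73.

\bibitem{Har} L. Harrington, Long projective wellorderings, \emph{Ann. Math. Logic} 12 (1977), 1--24.

\bibitem{Ho1} S. Hoffelner, Forcing axioms and the uniformization-property, arXiv:2001.07977.

\bibitem{Ho2} S. Hoffelner, The global $\Sigma^1_{n+1}$-uniformization property and $\BPFA$, arXiv:2403.13527.

\bibitem{Ho3} S. Hoffelner, A universe with large continuum, global $\Sigma$-uniformization and a projective well-order of its reals, arXiv:2506.12393.

\bibitem{Ho4} S. Hoffelner, Martin's Axiom, large continuum and global $\Sigma^1_n$-uniformization, arXiv:2605.21189.

\bibitem{HM} S. Hoffelner and S. M\"uller, On a local variant of the 12th Delfino problem -- the $\Sigma$-side, arXiv:2606.13199.

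\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Jensen} R. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970), 143--178.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{NN} I. Neeman and Z. Norwood, Coding along trees and generic absoluteness, preprint.

\bibitem{Rob} A. Robinson, Infinite forcing in model theory, in \emph{Proceedings of the Second Scandinavian Logic Symposium}, North-Holland, 1971.

\bibitem{Sch} R. Schindler, Forcing axioms and projective sets of reals, in \emph{Classical and New Paradigms of Computation and their Complexity Hierarchies}, Kluwer, 2004.

\bibitem{Sol} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

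\bibitem{Steel} J. R. Steel, $\PFA$ implies $\mathsf{AD}^{L(\mathbb R)}$, \emph{J. Symbolic Logic} 70 (2005), 1255--1296.

\bibitem{SW} J. R. Steel and P. D. Welch, $\Sigma^1_3$ absoluteness and the second uniform indiscernible, \emph{Israel J. Math.} 104 (1998), 157--190.

\bibitem{To1} S. Todorcevic, A note on the proper forcing axiom, in \emph{Axiomatic Set Theory}, Contemp. Math. 31, Amer. Math. Soc., 1984.

\bibitem{To2} S. Todorcevic, Localized reflection and fragments of $\PFA$, in \emph{Set Theory}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 58, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
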